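\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,ytableau,tikz,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pro}{\mathcal{P}}
\newcommand{\evac}{\mathcal{E}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\prom}{\mathrm{prom}}
\newcommand{\trip}{\mathrm{trip}}
\newcommand{\aN}{\mathsf{N}}
\newcommand{\aE}{\mathsf{E}}
\newcommand{\aS}{\mathsf{S}}
\newcommand{\aW}{\mathsf{W}}

\begin{document}
\title{Proofs of two conjectures of Patrias, Pechenik and Striker\\ on promotion digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an increasing tableau with entries at most $q$. The $r$th \emph{promotion digraph} of $T$ records which labels move from row $r+1$ to row $r$ during each of $q$ successive K-promotions.

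In 2025 Patrias, Pechenik and Striker made two conjectures about these digraphs. The first says that a rectangular increasing tableau is determined by its promotion digraphs. The second says that the trip digraphs of each of Kim's flamingo webs are the promotion digraphs of a unique three-row rectangular increasing tableau.

We prove both conjectures by studying the lattice paths that single boxes trace through a growth diagram. The first proof gives an explicit reconstruction rule. The second writes down the whole growth diagram in terms of the web, and shows that rotation and reflection of webs correspond to K-promotion and K-evacuation.
\end{abstract}
\ytableausetup{boxsize=1.1em,centertableaux}

\section{Introduction}

An \emph{increasing tableau} of shape $\lambda$ is a filling of $\lambda$ by positive integers that increase strictly along rows and down columns. We write $\Inc^q(\lambda)$ for the set of those with entries at most $q$; not every value need appear. The K-promotion operator $\pro$, built in \cite{pechenik} from the K-jeu de taquin of Thomas and Yong \cite{thomas.yong}, permutes this set. Patrias, Pechenik and Striker \cite{PPS} attached to $T\in\Inc^q(\lambda)$ a sequence of directed graphs $\prom_1(T),\prom_2(T),\dots$ on the vertex set $\ZZ/q$. Roughly, $a\to b$ is an arrow of $\prom_r(T)$ when the label that began as $b$ rises from row $r+1$ to row $r$ during the $a$th K-promotion. These \emph{promotion digraphs} extend the promotion permutations of \cite{hopkins.rubey,GPPSS}. Our first result proves a conjecture of \cite{PPS}.

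\begin{theorem}\label{thm:determined}
Let $T$ and $U$ be rectangular increasing tableaux with at least two rows and with entries at most $q$. If $\prom_r(T)=\prom_r(U)$ for all $r$, then $T=U$.
\end{theorem}

(A one-row tableau has no arrows, and is simply its set of entries.) We show in fact that row $r$ of $T$ can be read from $\prom_{r-1}(T)$ and $\prom_r(T)$ by following a zigzag walk.

Our second result concerns the \emph{flamingo webs} of Kim \cite{kim}. These planar graphs generalize the non-elliptic $\mathrm{SL}_3$ webs and index a rotation-invariant basis of the Specht module $S^{(k^3,1^{q-3k})}$. A flamingo web $G$ has two \emph{trip digraphs}, defined in Section~\ref{sec:layers}. The following is \cite[Conjecture~4.18]{PPS}.

\begin{theorem}\label{thm:flamingo}
For every flamingo web $G$ with $q$ boundary vertices there is a unique three-row rectangular increasing tableau $\tau(G)$, with entries at most $q$, such that
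\[
\prom_1(\tau(G))=\trip_1(G)\qquad\text{and}\qquad\prom_2(\tau(G))=\trip_2(G).
\]
\end{theorem}

The closest earlier work is \cite{PPS} itself. It is proved there that a standard tableau of any shape is determined by its promotion digraphs, and that an increasing tableau of general shape is not. The same paper proves Theorem~\ref{thm:determined} for two rows, together with a two-row analogue of Theorem~\ref{thm:flamingo}. When every interior vertex of $G$ is trivalent, $\tau(G)$ is standard, and Theorem~\ref{thm:flamingo} is known from \cite{PPR,hopkins.rubey}. The new difficulty for increasing tableaux is that a label can rise out of a row and also stay in it, and the digraphs do not say when this happens. Moreover $\pro^q$ need not be the identity on rectangles with four or more rows \cite{pechenik}, so the digraphs may see only a small part of an orbit.

Our starting point is an idea of Bloom, Pechenik and Saracino \cite{BPS}. To prove a homomesy conjecture of Propp and Roby, they shaded the shapes of a growth diagram that contain a fixed box, and compared the two kinds of steps in the lattice path bounding the shaded region. Pechenik \cite{frames} later applied the same comparison to boxes on the frame of an increasing tableau. Here we draw the paths of all the boxes at once. The arrows of the promotion digraphs are then exactly the points where the paths of two vertically adjacent boxes touch. Theorem~\ref{thm:determined} amounts to recovering the paths from these points, and Theorem~\ref{thm:flamingo} to constructing paths that touch at prescribed points.

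Section~\ref{sec:basics} sets up this description, and Section~\ref{sec:walk} uses it to prove Theorem~\ref{thm:determined}. Section~\ref{sec:layers} decomposes a flamingo web into layers. Section~\ref{sec:web_growth} builds a growth diagram from the layers and proves Theorem~\ref{thm:flamingo}. Section~\ref{sec:consequences} draws consequences for rotation, evacuation and homomesy.

\section{Basic facts about K-promotion and growth diagrams}\label{sec:basics}

\subsection{K-promotion and promotion digraphs}

We use English notation. Let $T\in\Inc^q(\lambda)$, and replace any $1$ in $T$ by a bullet $\bullet$. For $v=2,\dots,q$ in turn, \emph{switch} $v$ with the bullets: simultaneously, each bullet adjacent to a $v$ becomes a $v$, and each $v$ adjacent to a bullet becomes a bullet. Finally subtract $1$ from every number and change the bullets to $q$. The result is $\pro(T)$.

\begin{definition}[\cite{PPS}]
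For $1\le a\le q$ and $2\le v\le q$, the digraph $\prom_r(T)$ has the arrow $a\to a+v-1\pmod q$ if, in passing from $\pro^{a-1}(T)$ to $\pro^a(T)$, a bullet in row $r$ lies directly above a $v$ when $v$ is about to be switched.
\end{definition}

\begin{example}\label{ex:T}
Let $q=8$ and $T=\ytableaushort{1235,2457,4678}\,$. The switches for $v=2,\dots,8$ give
\begin{gather*}
\ytableaushort{2\bullet 35,\bullet 457,4678}\to
\ytableaushort{23\bullet 5,\bullet 457,4678}\to
\ytableaushort{23\bullet 5,4\bullet 57,\bullet 678}\to
\ytableaushort{235\bullet,45\bullet 7,\bullet 678}\\
\to\ytableaushort{235\bullet,45\bullet 7,6\bullet 78}\to
\ytableaushort{2357,457\bullet,67\bullet 8}\to
\ytableaushort{2357,4578,678\bullet}\,.
\end{gather*}
This accounts for the first column of the following table of out-neighbors.
\[
\begin{array}{c|cccccccc}
a&1&2&3&4&5&6&7&8\\ \hline
\prom_1&2,5,7&5,7,8&4&7,8,1&6&3&8,1,2&1,2,5\\
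\prom_2&4,7,8&7,8,1&6&3&8,1,2&5&1,2,4&2,4,7
\end{array}
\]
\qed
\end{example}

\subsection{The path of a box}

For $i\in\ZZ$ and $i\le j\le i+q$, let $\lambda(i,j)$ be the shape formed by the entries at most $j-i$ in $\pro^i(T)$, and let $\lambda_r(i,j)$ be its $r$th part. Placing $\lambda(i,j)$ in matrix position $(i,j)$ gives the \emph{growth diagram} of $T$ \cite{thomas.yong,pechenik}.

A skew shape is a \emph{rook strip} if no two of its boxes share a row or a column. Thus $\mu'/\mu$ is a rook strip exactly when $0\le\mu'_r-\mu_r\le1$ and $\mu'_{r+1}\le\mu_r$ for all $r$. Call an array of partitions $\lambda(i,j)$, $i\le j\le i+q$, \emph{admissible} if $\lambda(i,i)=\emptyset$, $\lambda(i,i+q)=\lambda$, and all the shapes $\lambda(i,j)/\lambda(i,j-1)$ and $\lambda(i-1,j)/\lambda(i,j)$ are rook strips. Growth diagrams are admissible.

In an admissible array, draw \emph{horizontal line $a$} between the positions $(a-1,\cdot)$ and $(a,\cdot)$, and \emph{vertical line $b$} between the positions $(\cdot,b-1)$ and $(\cdot,b)$. For $a<b<a+q$ these lines cross at the \emph{node} $(a,b)$, which is surrounded by four shapes:
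\[
\begin{array}{c|c}
\beta=\lambda(a-1,b-1)&\delta=\lambda(a-1,b)\\ \hline
\alpha=\lambda(a,b-1)&\gamma=\lambda(a,b)
\end{array}
\]
Fix a box $B$ and, as in \cite{BPS}, shade the shapes containing $B$. The shaded region is bounded by a lattice path that runs east and south along the lines. We call it the \emph{path of $B$}. A segment of a line is \emph{$r$-occupied} if it lies on the path of a box in row $r$. For the four segments at a node this is recorded by the numbers
\[
\aW_r=\beta_r-\alpha_r,\qquad \aN_r=\delta_r-\beta_r,\qquad \aE_r=\delta_r-\gamma_r,\qquad \aS_r=\gamma_r-\alpha_r .
\]
They lie in $\{0,1\}$ and satisfy $\aW_r+\aN_r=\aE_r+\aS_r$. We write $\aE_r(a,b)$, and so on, when the node must be named.

\begin{definition}
For $r\ge1$, a node is an \emph{$r$-contact} if $\delta_{r+1}>\alpha_r$. There are no $0$-contacts.
\end{definition}

\begin{lemma}\label{lem:local}
Consider an admissible array.
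\begin{enumerate}[(a)]
\item A node is an $r$-contact if and only if some box of row $r$ and the box below it both lie in $\delta/\alpha$. The paths of these two boxes then touch at the node, and
\[\aW_r=\aS_r=\aN_{r+1}=\aE_{r+1}=1.\]
\item The array is a growth diagram if and only if, at every node and for every $r\ge1$,
\begin{equation}\label{eq:local}
\aW_r>\aE_r\ \Longrightarrow\ r\text{-contact},\qquad\qquad \aW_r<\aE_r\ \Longrightarrow\ (r-1)\text{-contact}.
\end{equation}
\item In the growth diagram of $T$, a node $(a,b)$ with $1\le a\le q$ is an $r$-contact if and only if $a\to b$ is an arrow of $\prom_r(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\beta$ and $\gamma$ split $\delta/\alpha$ into two rook strips. So if two boxes of $\delta/\alpha$ are adjacent, the upper or left one lies in both $\beta$ and $\gamma$, and the other lies in neither. This gives (a).

In a growth diagram, consider the switch of $v=b-a+1$ during the $a$th promotion. Beforehand the bullets fill $\beta/\alpha$ and the $v$'s fill $\delta/\beta$. Afterwards the $v$'s fill $\gamma/\alpha$. This gives (c).

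For (b) we must decide when $\gamma$ is the shape produced from $\alpha,\beta,\delta$ by such a switch. By the first paragraph, a box with a neighbor in $\delta/\alpha$ always behaves correctly. The condition is therefore that every isolated box of $\delta/\alpha$ lies in exactly one of $\beta,\gamma$. Now $\aW_r>\aE_r$ says that row $r$ of $\delta/\alpha$ is a single box lying in both $\beta$ and $\gamma$. This box has a neighbor in $\delta/\alpha$ exactly when the node is an $r$-contact. Likewise $\aW_r<\aE_r$ says that row $r$ of $\delta/\alpha$ is a single box lying in neither, and this box has a neighbor exactly when the node is an $(r-1)$-contact.
\end{proof}

\section{Proof of the first conjecture by growth diagrams}\label{sec:walk}

Let $T\in\Inc^q(\lambda)$, and fix a row $r$ and a value $j$ with $1\le j\le q$. The value $j$ occurs in row $r$ of $T$ exactly when the segment between $\lambda(0,j-1)$ and $\lambda(0,j)$ is $r$-occupied. We try to decide this by following the segment through the growth diagram.

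\begin{definition}
The \emph{$(r,j)$-walk} starts on this segment of vertical line $j$, heading south. It goes straight through every node that is neither an $(r-1)$-contact nor an $r$-contact. At other nodes it behaves as follows.
\begin{itemize}
\item Heading south, it \emph{accepts} and stops at an $(r-1)$-contact. Otherwise it turns east.
\item Heading east, it \emph{accepts} and stops at an $r$-contact. Otherwise it turns south.
\end{itemize}
The walk also stops if it leaves the last node $(a,a+q-1)$ of a horizontal line heading east, in which case it \emph{exits east}. It stops as well once it is heading south below horizontal line $j-1$, in which case it \emph{exits south}. (For $j=1$ this happens at once.)
\end{definition}

The walk visits only nodes $(a,b)$ with $1\le a<j\le b$. By Lemma~\ref{lem:local}(c), it is determined by $\prom_{r-1}(T)$ and $\prom_r(T)$.

\begin{lemma}\label{lem:constant}
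Either every segment of the $(r,j)$-walk is $r$-occupied or none is. If the walk accepts, then every segment is.
\end{lemma}

\begin{proof}
Where the walk goes straight, \eqref{eq:local} gives $\aW_r=\aE_r$ and hence $\aN_r=\aS_r$. At an $r$-contact we have $\aW_r=\aS_r=1$, so $\aN_r=\aE_r$. At an $(r-1)$-contact we have $\aN_r=\aE_r=1$, so $\aW_r=\aS_r$. These equalities cover both kinds of turn and both ways of accepting.
\end{proof}

The real issue is that the walk might zigzag for as long as we have information about it. The next lemma says that an occupied walk cannot do so.

\begin{lemma}\label{lem:main}
If $r\ge2$ and $j$ occurs in row $r$ of $T$, then the $(r,j)$-walk does not exit south.
\end{lemma}

Before proving the lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:determined}]
Let $T$ have shape $m\times n$ with $m\ge2$. A promotion that creates a bullet carries it from the first row to the last. Hence $\prom_r(T)$ has an arrow if and only if $r<m$, and the digraphs determine $m$. It remains to decide, for $r\le m$, whether $j$ occurs in row $r$.

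If the $(r,j)$-walk accepts, it does, by Lemma~\ref{lem:constant}.

If the walk exits east, then it has turned at an $r$-contact, so $r<m$. Its last segment separates the whole rectangle from $\lambda(a,a+q-1)$. These shapes differ by a rook strip, and so by at most the lower right box. The segment is therefore not $r$-occupied, and $j$ does not occur in row $r$.

If the walk exits south and $r\ge2$, then $j$ does not occur in row $r$, by Lemma~\ref{lem:main}.

Finally, suppose the walk exits south and $r=1$. Since there are no $0$-contacts, it has never turned, and its last segment separates $\emptyset$ from $\lambda(j-1,j)$. This segment is $1$-occupied exactly when $\pro^{j-1}(T)$ contains a $1$, that is, exactly when $\prom_1(T)$ has an arrow out of $j$.

Thus the digraphs determine the set of entries in each row, and so determine $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
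Suppose the walk exits south. All its segments are $r$-occupied, by Lemma~\ref{lem:constant}. We measure how far the paths of row $r$ are from touching those of row $r-1$ by
\[
h(a,b)=\lambda_{r-1}(a,b-1)-\lambda_r(a,b)\qquad(a<b\le a+q).
\]
This is nonnegative by admissibility. At a node $(a,b)$, put $\kappa=\alpha_{r-1}-\delta_r$. Then
\begin{equation}\label{eq:h}
h(a-1,b)=\kappa+\aW_{r-1},\qquad h(a,b)=\kappa+\aE_r .
\end{equation}
The node is an $(r-1)$-contact exactly when $\kappa<0$, and in that case $h(a-1,b)=h(a,b)=0$.

For $1\le a\le j-1$, let $w(a)$ be the vertical line along which the walk leaves horizontal line $a$, and let $w(0)=j$. We claim that
\begin{equation}\label{eq:record}
h(a,b)>h(a,w(a))\qquad\text{whenever } j\le b<w(a).
\end{equation}
This is vacuous for $a=0$. Assume it for $a-1$, and put $w=w(a-1)$.

For $j\le b<w$ we have $h(a-1,b)>0$, so $(a,b)$ is not an $(r-1)$-contact. Neither is $(a,w)$, since the walk does not accept there. By \eqref{eq:local}, each node $(a,b)$ with $j\le b\le w$ therefore has $\aE_r\le\aW_r$ and $\aE_{r-1}\ge\aW_{r-1}$. The east segment of one node is the west segment of the next, so
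\[
h(a,b)-h(a-1,b)=\aE_r(a,b)-\aW_{r-1}(a,b)
\]
is weakly decreasing in $b$ for $j\le b\le w$. With the inductive hypothesis, this gives
\[
h(a,b)>h(a,w)\ge0\qquad\text{for } j\le b<w.
\]
If $w(a)=w$, this is \eqref{eq:record}. Otherwise the walk runs east from $(a,w)$ to $(a,w(a))$. The nodes $(a,b)$ with $w\le b<w(a)$ are not $(r-1)$-contacts and have $\aE_r=1$, so $h(a,b)\ge1$ there by \eqref{eq:h}. The node $(a,w(a))$ is an $(r-1)$-contact, so $h(a,w(a))=0$. Again \eqref{eq:record} holds, and the claim is proved.

Now take $a=j-1$. The shape $\lambda(j-1,j)$ has at most one box and $r\ge2$, so $h(j-1,j)=0$. Hence \eqref{eq:record} forces $w(j-1)=j$. The last segment of the walk then separates $\emptyset$ from $\lambda(j-1,j)$, and is not $r$-occupied. This is a contradiction.
\end{proof}

\begin{example}
We recover the second row of the tableau in Example~\ref{ex:T} from the table. The walks for $j=2,5,7$ accept at their first node. For $j=4$ the walk turns east at $(1,4)$, turns south at $(1,5)$, and accepts at $(2,5)$. For $j=6$ and $j=8$ it turns at $(3,6)$ and $(1,8)$ respectively, and exits east. For $j=1$ and $j=3$ it exits south. So the second row is $2,4,5,7$. \qed
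\end{example}

\begin{remark}
Lemmas~\ref{lem:constant} and~\ref{lem:main} hold for every shape. Consequently an increasing tableau of arbitrary shape is determined by its promotion digraphs together with, for each of the first $q$ promotions, the set of rows in which the bullets come to rest. This is the only information missing in the nonrectangular counterexamples of \cite{PPS}.
\end{remark}

\section{The layers of a flamingo web}\label{sec:layers}

\subsection{Webs and trips}

\begin{definition}
A \emph{flamingo web} is a properly two-colored graph $G$ embedded in a disk, with the following properties.
\begin{itemize}
\item There are $q\ge1$ vertices on the boundary circle, labeled clockwise by $\ZZ/q$. They are black and have degree $1$, and every component contains one of them.
\item Interior black vertices have degree $3$, and white vertices have degree at least $3$.
\item Every interior face has at least six sides.
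\end{itemize}
\end{definition}

The edge at boundary vertex $j$ is \emph{leg $j$}. We write $f_j$ for the face containing the boundary arc from $j$ to $j+1$. An \emph{angle} is a sector between consecutive edges at an interior vertex.

\begin{definition}
A \emph{$1$-trip} is a walk from a boundary vertex to a boundary vertex that turns right at each interior black vertex, and takes any exit except the rightmost at each white vertex. A \emph{$2$-trip} is defined in the same way with left and right exchanged. For $r=1,2$, the digraph $\trip_r(G)$ has an arrow $a\to b$ when some $r$-trip leads from $a$ to $b$.
\end{definition}

Walks may not double back along an edge. The $2$-trips are the reversals of the $1$-trips. These digraphs are the $(r,3)$-trip digraphs of \cite{PPS}. Conventions for colors and orientation vary (our colors are opposite to those of \cite{kim}), and our statements refer to the definitions just given.

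\begin{example}\label{ex:web}
In the web below, the $1$-trips from $1$ end at $2$, $5$ and $7$. Its trip digraphs are given by the table in Example~\ref{ex:T}.
\begin{center}
\begin{tikzpicture}[scale=0.7]
\draw[gray] (0,0) circle (2);
\foreach \i in {1,...,8}{
  \coordinate (p\i) at ({112.5-45*\i}:2);
  \node at ({112.5-45*\i}:2.4) {$\i$};}
\coordinate (A) at (0,0.8); \coordinate (M) at (0,-0.2);
\coordinate (B) at (0.8,-0.8); \coordinate (C) at (-0.8,-0.8);
\draw[thick] (p7)--(A)--(p8) (p1)--(A)--(p2) (A)--(M) (B)--(M)--(C)
  (p3)--(B)--(p4) (p5)--(C)--(p6);
\foreach \i in {1,...,8}{\fill (p\i) circle (3pt);}
\fill (M) circle (3.5pt);
\foreach \x in {A,B,C}{\draw[thick,fill=white] (\x) circle (3.5pt);}
\end{tikzpicture}
\end{center}
\qed
\end{example}

\subsection{Depth}

For faces $f$ and $g$, let $d(f,g)$ be the least number of vertices on a curve from $f$ to $g$ that meets $G$ only in interior vertices. For trivalent webs this is the usual distance between faces \cite{KK,tymoczko,FKK}. Note that passing through a vertex of large degree costs only $1$.

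Fix a \emph{base face} $f_i$. The \emph{depth} of a face $g$ is $d(f_i,g)$. The \emph{level} of an interior vertex is one more than the least depth of a face at that vertex. The angles at a vertex of level $\ell$ thus have depth $\ell-1$ or $\ell$, and we call them \emph{low} or \emph{high} accordingly. On a shortest curve from the base face, the $t$th vertex has level $t$.

An edge is a \emph{contour edge} if the faces on its two sides have different depths, and a \emph{rung} otherwise. We direct each contour edge so that the deeper face is on its left. If both its ends are interior, they have the same level. A rung is \emph{inward} at an interior vertex if it lies between two low angles there, and \emph{outward} if it lies between two high angles.

\begin{lemma}\label{lem:layers}
For any base face, the following hold.
\begin{enumerate}[(a)]
\item Each interior vertex has exactly two contour edges, one entering and one leaving, and at most one inward rung.
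\item A rung that is inward at a vertex of level $\ell$ joins it to an interior vertex of level $\ell-1$, where it is outward. A rung that is outward at one end is either a leg or inward at its other end.
\item No contour edge joins two vertices that both have inward rungs.
\end{enumerate}
\end{lemma}

This is a planar relative of the convexity of balls in systolic complexes \cite{JS}. We prove it directly, using a curvature count of a kind familiar from small cancellation theory \cite{LS}. A \emph{chord} is an arc inside a face whose ends are interior vertices.

\begin{lemma}\label{lem:euler}
Let $Z$ be a simple closed curve in the open disk, made of edges and chords. For a vertex $z$ on $Z$, let $e(z)$ be the number of edges at $z$ that lie inside $Z$. Then
\[
\sum_{z\in Z}(1-2e(z))+\sum_{\varphi}(6-|\varphi|)\ \ge\ 6,
\]
where $\varphi$ runs over the regions inside $Z$ that border a chord, and $|\varphi|$ is the number of sides of $\varphi$.
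\end{lemma}

\begin{proof}
Suppose that $Z$ has $L$ vertices, and that $Z$ and the part of $G$ inside it together have $n_0$ vertices, $n_1$ edges and $n_2$ bounded regions. Then $n_0-n_1+n_2\ge1$ and $2n_1\ge3(n_0-L)+\sum_z(2+e(z))$. Summing over all bounded regions,
\[
\sum_\varphi(6-|\varphi|)=6n_2-2n_1+L\ \ge\ 6-6n_0+4n_1+L\ \ge\ 6-\sum_z(1-2e(z)).
\]
A region that borders no chord is an interior face of $G$, and contributes at most $0$ on the left.
\end{proof}

In particular, \emph{no face has two angles at the same vertex}. Otherwise a chord joining these angles would be a curve $Z$ for which the left side in Lemma~\ref{lem:euler} is at most $-1+5$.

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
We prove (a), (c) and the first half of (b) by induction on the level, obtaining the second half of (b) along the way. A vertex of level $1$ has exactly one low angle, by the observation just made, so the three statements hold at level $1$. Assume that they hold at level $\ell$.

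\emph{The contours of level $\ell$.} The contour edges at vertices of level $\ell$ form disjoint directed paths and cycles. Let $P$ be one of them, and call its left side the \emph{far side}. A face bordering $P$ on the right is joined to the base face by a curve through vertices of level less than $\ell$. Hence the base face is not on the far side. A shortest curve from the base face to a face on the far side must therefore pass through a vertex of $P$, and that vertex is its $\ell$th. So faces on the far side have depth at least $\ell$, and those of depth $\ell$ have an angle on $P$.

For an interior vertex $z$ of $P$, let $e'(z)$ count the edges at $z$ on the far side. These are its outward rungs. A vertex with no inward rung has $e'(z)\ge1$, so (c) gives
\begin{equation}\label{eq:convex}
\sum_z(1-2e'(z))\le1\qquad\text{over any run of consecutive interior vertices of }P.
\end{equation}
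If $P$ were a cycle, its far side would be its inside, and \eqref{eq:convex} would contradict Lemma~\ref{lem:euler}. So $P$ is a path joining two boundary vertices. We also have:
\begin{quote}
$(*)$ No path on the far side, closed or not, has both ends on $P$ and at most two other vertices.
\end{quote}
Indeed, such a path and the part of $P$ between its ends would form a cycle with $\sum(1-2e(z))\le2+2+1$, by \eqref{eq:convex}.

Consider a rung that is outward at a vertex of $P$ and is not a leg. Its other end is not on $P$, by $(*)$. That end is thus on the far side, where all faces have depth at least $\ell$. It therefore has level $\ell+1$, and the rung is inward there. This is the second half of (b).

\emph{The vertices of level $\ell+1$.} Such a vertex $v$ lies on a face of depth $\ell$, and that face has a high angle at a vertex of level $\ell$. So $v$ is on the far side of some contour of level $\ell$. Let $P$ be any such contour.

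Suppose $v$ has two low angles, lying in faces $g\ne g'$. Join $v$ by chords in $g$ and $g'$ to vertices $u$ and $u'$ of $P$, chosen as close together along $P$ as possible. These chords and the part of $P$ from $u$ to $u'$ form a simple closed curve $Z$, and $e(v)\ge1$. If $u=u'$, then $e(u)\ge1$ because $g\ne g'$. If $u\ne u'$, then again $e(u)\ge1$, since otherwise $g$ would border the edge of $P$ from $u$ toward $u'$, and $u$ could be moved closer. Likewise $e(u')\ge1$. In both cases $\sum_{z\in Z}(1-2e(z))\le-2$, using \eqref{eq:convex}.

At most two regions border the chords, and each has at least two sides. So equality holds throughout in Lemma~\ref{lem:euler}: we have $e(v)=1$, and both regions have two sides. This means that the two low angles are adjacent, and that the edge between them joins $v$ to $P$.

By $(*)$, at most one edge joins $v$ to $P$. Hence $v$ has either one low angle, or two that flank this edge. As $\deg v\ge3$, this proves (a) and the first half of (b) for $v$. Finally, two adjacent vertices of level $\ell+1$ lie on the far side of a common $P$. If both had inward rungs, they would violate $(*)$. This proves (c).
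\end{proof}

Trips have a simple description in terms of layers.

\begin{lemma}\label{lem:trips}
Take $f_{a-1}$ as the base face. The $1$-trips from $a$ are exactly the walks
\[
a,\ w_1,\ u_2,\ w_2,\ \dots,\ u_t,\ w_t,\ b
\]
that enter each white vertex $w_s$ by following a contour edge forward, and leave it by a rung that is outward at $w_s$. On such a walk, $u_s$ and $w_s$ have level $s$. The edges on its left are rungs at the white vertices, and contour edges at the black vertices.
\end{lemma}

\begin{proof}
Leg $a$ is a contour edge directed toward $w_1$, which has level $1$ and no inward rung. Suppose we enter a white vertex $w_s$ with no inward rung along its entering contour edge. From left to right, the exits are the outward rungs and then the leaving contour edge. So the exits permitted to a $1$-trip are exactly the outward rungs. Such a rung is either a leg or the inward rung of a black vertex $u_{s+1}$ of level $s+1$. In the latter case, a right turn at $u_{s+1}$ follows the contour forward, leaving the entering contour edge on the left. It leads to a white vertex $w_{s+1}$, which has no inward rung by Lemma~\ref{lem:layers}(c). The lemma follows by induction.
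\end{proof}

In particular every $1$-trip is a simple path, and any sequence of permitted choices eventually reaches the boundary.

\section{The growth diagram of a flamingo web}\label{sec:web_growth}

A \emph{$2$-factor} of $G$ is a set of edges containing exactly two of the edges at each interior vertex. By Lemma~\ref{lem:layers}(a), the contour edges for the base face $f_i$ form a $2$-factor $F_i$. It contains legs $i$ and $i+1$. For a $2$-factor $F$ and $i\le j\le i+q$, let $\nu_F(i,j)$ be the number of legs among $i+1,\dots,j$ that are \emph{not} in $F$.

\begin{definition}
Let $\Lambda(i,j)$ be the partition with parts
\[
\Lambda_1(i,j)=\max_F\nu_F(i,j),\qquad \Lambda_2(i,j)=\nu_{F_i}(i,j),\qquad \Lambda_3(i,j)=\min_F\nu_F(i,j),
\]
where $F$ ranges over all $2$-factors.
\end{definition}

We will show that $\Lambda$ is the growth diagram we want. Our tool is the following count. Let $\varepsilon(v)$ be $1$ for white $v$ and $-1$ for black $v$. If we sum $\varepsilon$ over the interior ends of an edge, we get $1$ for a leg and $0$ for any other edge. Summing over all edges outside $F$ shows that every $2$-factor omits the same number of legs, namely
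\[
n=\sum_{v\text{ interior}}\varepsilon(v)(\deg v-2)=q-2k,
\]
where $k$ is the number of white vertices minus the number of interior black vertices.

More generally, let $\Gamma$ be a simple curve across the disk that crosses no edge, though it may pass through vertices and run along edges. Choose one side of $\Gamma$. Summing over the edges outside $F$ on that side gives
\begin{equation}\label{eq:side}
\#\{\text{legs on that side not in }F\}=C+\sum_{v}\varepsilon(v)\,s_F(v).
\end{equation}
Here $v$ runs over the interior vertices on $\Gamma$, the number $s_F(v)$ counts the edges at $v$ that are on that side and not in $F$, and $C$ does not depend on $F$.

\begin{lemma}\label{lem:admissible}
We have $\Lambda_2(i,j)=\nu_{F_j}(i,j)$, and
\begin{equation}\label{eq:glide}
\Lambda_r(i,j)+\Lambda_{4-r}(j,i+q)=n\qquad(r=1,2,3).
\end{equation}
The array $\Lambda$ is admissible, with $\Lambda(i,i+q)=(n,n,n)$.
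\end{lemma}

\begin{proof}
The first claim is trivial if $f_i=f_j$. Otherwise let $\Gamma$ be a shortest curve from the boundary arc $(i,i+1)$ to the boundary arc $(j,j+1)$. With base face $f_i$, the curve enters each of its vertices through a low angle and leaves through a high one. So at each such vertex $F_i$ has exactly one edge on each side of $\Gamma$. The same is true of $F_j$, and \eqref{eq:side} gives $\nu_{F_i}(i,j)=\nu_{F_j}(i,j)$. Equation \eqref{eq:glide} follows, because $\nu_F(i,j)+\nu_F(j,i+q)=n$ for all $F$.

Adding one leg to an interval raises $\Lambda_1$ and $\Lambda_3$ by $0$ or $1$. The same holds for $\Lambda_2$, as we see by using the base face at the end of the interval that does not move. Since $F_j$ contains leg $j$ and $F_i$ contains leg $i+1$, for $i<j$ we have
\[
\Lambda_2(i,j)\le\Lambda_1(i,j-1)\qquad\text{and}\qquad\Lambda_2(i,j)\le\Lambda_1(i+1,j).
\]
By \eqref{eq:glide}, the same inequalities hold with $\Lambda_3,\Lambda_2$ in place of $\Lambda_2,\Lambda_1$.
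\end{proof}

By \eqref{eq:glide}, the map of nodes $(a,b)\mapsto(b,a+q)$ exchanges $1$-contacts with $2$-contacts. Since $\aW_r-\aE_r=\beta_r+\gamma_r-\alpha_r-\delta_r$, it also carries $\aW_r-\aE_r$ to $\aE_{4-r}-\aW_{4-r}$. We refer to this map as the \emph{glide symmetry}.

\begin{lemma}\label{lem:contacts}
For $r=1,2$, a node $(a,b)$ of $\Lambda$ is an $r$-contact if and only if there is an $r$-trip from $a$ to $b$.
\end{lemma}

\begin{lemma}\label{lem:is_growth}
The array $\Lambda$ satisfies \eqref{eq:local}.
\end{lemma}

Granting these two lemmas, we can finish quickly.

\begin{proof}[Proof of Theorem~\ref{thm:flamingo}]
By Lemmas~\ref{lem:admissible}, \ref{lem:is_growth} and~\ref{lem:local}(b), the array $\Lambda$ is the growth diagram of a tableau $\tau(G)\in\Inc^q(3\times n)$. Here $n\ge1$, since trips exist and hence so do contacts. By Lemmas~\ref{lem:contacts} and~\ref{lem:local}(c), the promotion digraphs of $\tau(G)$ are the trip digraphs of $G$. Uniqueness follows from Theorem~\ref{thm:determined}.
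\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contacts}]
By the glide symmetry and reversal of trips, we may assume $r=1$. Take $f_{a-1}$ as the base face and put $F=F_{a-1}$. As $F$ contains leg $a$, the inequality $\Lambda_2(a-1,b)>\Lambda_1(a,b-1)$ holds if and only if
\begin{equation}\label{eq:tight}
\text{leg $b$ is not in $F$,}\qquad\text{and}\qquad\nu_F(a,b-1)=\Lambda_1(a,b-1).
\end{equation}

Suppose first that $\Gamma$ is a $1$-trip from $a$ to $b$. By Lemma~\ref{lem:trips}, leg $b$ is a rung. The legs on the left of $\Gamma$ are $a+1,\dots,b-1$. On that side, $F$ contains none of the edges at white vertices of $\Gamma$, and all of the edges at black vertices of $\Gamma$. So $F$ maximizes every term in \eqref{eq:side}, and \eqref{eq:tight} holds.

Conversely, assume \eqref{eq:tight}. Leg $b$ is a rung, and it is outward by Lemma~\ref{lem:layers}(b). Walk into the web along it. At each white vertex, leave backward along the entering contour edge. At each interior black vertex, leave by its unique rung, which is not a leg.

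If the rung at one of these black vertices is outward, then it is inward at the next white vertex. By Lemma~\ref{lem:layers}(c), the rung at the next black vertex is then outward too. So the walk first descends through the levels along inward rungs, and then ascends along outward rungs; either phase may be empty. It must therefore end, and it does so along a contour edge, at a boundary vertex $a'$. We take $a\le a'<a+q$. Each step depends only on the current vertex, so the walk repeats no vertex. Let $Q$ be this path, now directed from $a'$ to $b$. Its edges are alternately in $F$ and not in $F$, and it follows its contour edges forward.

Let $\ell$ be the least level of a vertex of $Q$. The face to the right of a contour edge of $Q$ at level $\ell$ has depth $\ell-1$. It is thus joined to $f_{a-1}$ by a curve that misses $Q$, so $f_{a-1}$ lies to the right of $Q$. The part of the boundary circle to the left of $Q$ runs clockwise from $a'$ to $b$, and it cannot contain the arc $(a-1,a)$. Hence $a\le a'<b$.

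If $a'>a$, then the symmetric difference of $F$ and $Q$ is a $2$-factor that omits one more of the legs $a+1,\dots,b-1$ than $F$ does. This contradicts \eqref{eq:tight}, so $a'=a$. The white vertex on leg $a$ has level $1$, so our walk had no ascending phase. Therefore $Q$ has the form described in Lemma~\ref{lem:trips}, and is a $1$-trip.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:is_growth}]
By the glide symmetry, it suffices to prove three statements:
\begin{enumerate}[(i)]
\item $\aW_1\ge\aE_1$ at every node;
\item $\aW_1>\aE_1$ only at $1$-contacts;
\item $\aW_2<\aE_2$ only at $1$-contacts.
\end{enumerate}

(i) We use a standard exchange argument. Let $F$ and $F'$ be $2$-factors, and let $e$ be a leg in $F'\setminus F$. At each interior vertex, $F\setminus F'$ and $F'\setminus F$ have equally many edges. So $e$ begins a trail that alternates between these two sets and ends in another leg $e'$. Both ends of the trail are black, so it has even length and $e'\in F\setminus F'$. Changing $F$ along the trail gives a $2$-factor whose legs are those of $F$, with $e$ in place of $e'$. Thus the sets of legs omitted by $2$-factors are the bases of a matroid. The rank of $\{i+1,\dots,j\}$ in this matroid is $\Lambda_1(i,j)$. Submodularity of rank gives $\beta_1+\gamma_1\ge\alpha_1+\delta_1$, which is (i).

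(ii) By (i), at most one node on horizontal line $a$ has $\aW_1>\aE_1$. So it is enough to find one $1$-contact on this line with that property. Consider the $1$-trip from $a$ that always takes the rightmost permitted exit, and let it end at $b$, where $a<b<a+q$. There are no edges on its right at black vertices. At each white vertex the only edge on its right is the leaving contour edge for the base face $f_{a-1}$. By \eqref{eq:side}, $F_{a-1}$ omits as few of the legs on the right as any $2$-factor does. It therefore omits as many as possible of the remaining legs $a,\dots,b$. At the node $(a,b)$ this gives $\delta_1=\delta_2\le\gamma_1$, so $\aE_1=0$. The node is a $1$-contact by Lemma~\ref{lem:contacts}, so $\aW_1=1$.

(iii) Fix $a$, and put $\eta(b)=d(f_b,f_a)-d(f_b,f_{a-1})$ for $a\le b<a+q$. By Lemma~\ref{lem:admissible}, $\Lambda_2(a-1,b)-\Lambda_2(a,b)$ is $1$ exactly when leg $a$ is not in $F_b$, that is, when $\eta(b)=0$.

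For $a<b<a+q$, take a shortest curve from the boundary arc $(a-1,a)$ to the arc $(b-1,b)$, and another from the arc $(a,a+1)$ to the arc $(b,b+1)$. If two of these arcs coincide, use the same endpoint on it. By planarity the curves meet, and exchanging their tails gives
\[
d(f_{a-1},f_{b-1})+d(f_a,f_b)\ \ge\ d(f_{a-1},f_b)+d(f_a,f_{b-1}).
\]
So $\eta$ is weakly increasing, and its zeros form an interval. Hence at most one node on horizontal line $a$ has $\aW_2<\aE_2$, and again it is enough to find one $1$-contact with that property.

Consider the $1$-trip $a,w_1,u_2,\dots,w_t,b$ that always takes the leftmost exit at white vertices. Leg $b$ is an outward rung at level $t$ for the base face $f_{a-1}$, so $d(f_{a-1},f_{b-1})=t$. The trip has no edges on its left at white vertices. A curve along its left side therefore joins $f_a$ to $f_{b-1}$ through $u_2,\dots,u_t$ only, and $d(f_a,f_{b-1})\le t-1$. Thus $\eta(b-1)\ne0$, which says that $\aW_2(a,b)=0$. The node $(a,b)$ is a $1$-contact, so $\aE_2(a,b)=1$.
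\end{proof}

\begin{example}
For the web of Example~\ref{ex:web} we have $k=2$ and $n=4$. With base face $f_0$, the faces $f_0,f_1,\dots,f_8$ have depths $0,1,1,2,2,2,1,1,0$. The legs that are rungs are $2,4,5,7$, and these form the second row of $\tau(G)$, the tableau of Example~\ref{ex:T}. \qed
\end{example}

\begin{remark}
The matroid in (i) is of the kind attached to the Grassmannian graphs of Postnikov \cite{postnikov}, in which vertices may have any degree. For trivalent webs, the description of the tableau by depths of faces goes back to \cite{KK,tymoczko}.
\end{remark}

\section{Rotation, evacuation and homomesy}\label{sec:consequences}

The \emph{K-evacuation} $\evac(T)$ is the tableau whose entries at most $s$ fill the shape $\lambda(q-s,q)$ of the growth diagram \cite{thomas.yong}. For rectangular $T$, let $T^+$ be obtained by rotating $T$ through $180^\circ$ and replacing each entry $v$ by $q+1-v$. For a set $A$ of boxes, let $\sigma_A(T)$ be the sum of the entries of $T$ in $A$. For a web $G$, let $\rho G$ be the web obtained by subtracting $1$ from every boundary label. Let $\overline G$ be the mirror image of $G$, with boundary vertex $j$ relabeled $q+1-j$.

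\begin{corollary}\label{cor:symmetry}
Let $G$ be a flamingo web and let $T=\tau(G)$.
\begin{enumerate}[(a)]
\item $\pro(T)=\tau(\rho G)$, and hence $\pro^q(T)=T$.
\item $\evac(T)=\tau(\overline G)=T^+$.
\item If $A$ is any set of boxes fixed by $180^\circ$ rotation, then the average of $\sigma_A$ over the K-promotion orbit of $T$ is $(q+1)|A|/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The array of $\rho G$ is $(i,j)\mapsto\Lambda(i+1,j+1)$, which gives (a). Distances and $2$-factors are unchanged by reflection, so by Lemma~\ref{lem:admissible} the array of $\overline G$ is $(i,j)\mapsto\Lambda(q-j,q-i)$. This gives $\evac(T)=\tau(\overline G)$. By \eqref{eq:glide} and periodicity, $\Lambda(q-s,q)$ is the rotated complement of $\Lambda(0,q-s)$, so $\evac(T)=T^+$.

For (c) we follow \cite{BPS}. Let $B$ and $B^*$ be boxes exchanged by the rotation. By \eqref{eq:glide}, $B\in\Lambda(i,i+s)$ if and only if $B^*\notin\Lambda(i+s,i+q)$. Let $i$ run over $\ZZ/q$. Then among $T,\pro(T),\dots,\pro^{q-1}(T)$, the entry of $B$ is at most $s$ exactly as often as the entry of $B^*$ is at least $q+1-s$. This holds for every $s$, so the average entries of $B$ and $B^*$ sum to $q+1$.
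\end{proof}

Dilks, Pechenik and Striker \cite[Conjecture~4.12]{DPS} conjectured that $\pro^q(T)=T$ for all three-row rectangular increasing tableaux. Part (a) gives this on the image of $\tau$, a consequence of Theorem~\ref{thm:flamingo} anticipated in \cite{PPS}. For general rectangular increasing tableaux, the conclusion of (c) holds when $A$ lies in the first and last rows and columns \cite{frames}. Without that restriction it fails already for shape $3\times4$ \cite{BPS}. Part (c) shows that the tableaux coming from flamingo webs need no such restriction.

\end{document}
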